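\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Indicated colouring and list colouring games on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the indicated colouring game, Ann presents the vertices of a graph $G$ one at a time, and Ben colours each of them properly from a fixed set of colours. The indicated chromatic number $\chi_i(G)$ is the least number of colours with which Ann can force Ben to colour all of $G$. Grzesik conjectured that $\chi_i(G)\le 2\chi(G)$, and proved an upper bound of about $4\chi(G)$ for random graphs. We show that almost every graph satisfies $\chi_i(G)=(2+o(1))\chi(G)$. The same holds for $G(n,p)$ whenever $np\to\infty$ and $p$ is bounded away from $1$. More precisely, if $D=n\ln\frac1{1-p}$ exceeds a large constant, then with high probability Ann wins with any number $k\ge D/(\ln D-11\ln\ln D)$ of colours, and Ben wins with any number $k\le D/(\ln D+11\ln\ln D)$. For the list version of the game, we show that almost every $n$-vertex graph has indicated choice number $\Omega(n/\sqrt{\ln n})$. So for almost every graph, the indicated choice number exceeds both the choice number and the indicated chromatic number by an unbounded factor.
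\end{abstract}

\section{Introduction}

Let $L$ be a list assignment of a graph $G$. Given a partial colouring of $G$, a colour is \emph{available} at an uncoloured vertex $v$ if it lies in $L(v)$ and occurs on no neighbour of $v$. A round of the \emph{indicated $L$-colouring game} has two moves: Ann presents an uncoloured vertex, and Ben gives it an available colour. Ben wins as soon as some uncoloured vertex has no available colour, and Ann wins if this never happens. If Ann has a winning strategy, then $G$ is \emph{indicated $L$-colourable}.

\begin{definition}
A graph is \emph{indicated $k$-colourable} if Ann wins when every list is $[k]=\{1,\ldots,k\}$. It is \emph{indicated $k$-choosable} if she wins whenever all lists have size at least $k$. The least such integers $k$ are the \emph{indicated chromatic number} $\chi_i(G)$ and the \emph{indicated choice number} $ch_i(G)$, respectively.
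\end{definition}

The game is due to Grytczuk, and its study began with Grzesik \cite{Grz}. The basic problem is to find how many extra colours are needed when an adversary chooses the colours. Grzesik constructed graphs with $\chi_i(G)=\frac43\chi(G)$ and conjectured that $\chi_i(G)\le2\chi(G)$ for every graph. Gu, Jiang, Zhou, Zhu and Zhu \cite{GJZZZ} proved Brooks-type theorems for the game and its list version, and obtained graphs for which $\chi_i(G)/\chi(G)$ approaches $\frac32$.

This paper considers the problem for typical graphs. In the random graph $G(n,p)$, each pair from a set of $n$ vertices is an edge independently with probability $p$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Let $b=1/(1-p)$. Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc} proved that if $np\to\infty$ and $p$ is bounded away from $1$, then whp
\begin{equation}\label{eq-chi}
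\chi(G(n,p))=(1+o(1))\frac{n}{2\log_b(np)}.
\end{equation}
Grzesik \cite{Grz} showed that the indicated chromatic number of a random graph is at most about four times this value. We know of no earlier lower bound that is asymptotically better than the trivial one, $\chi_i\ge\chi$.

More is known for two other colouring games. For the game chromatic number $\chi_g$, where the players alternate and each chooses both a vertex and its colour, Bohman, Frieze and Sudakov \cite{BFS} placed $\chi_g/\chi$ between about $2$ and about $4$ when $np$ is at least a large power of $\ln n$. Frieze, Haber and Lavrov \cite{FHL} obtained weaker constants for sparse random graphs, and Keusch and Steger \cite{KS} proved that the ratio tends to $2$ when $p=n^{-o(1)}$. For the painting game, Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at \cite{FMPP} showed that the paint number of $G(n,1/2)$ is asymptotic to its chromatic number. This strengthens Kahn's theorem (see \cite{Alon}) that the same is true of the choice number $ch$.

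Our main result determines the indicated chromatic number of random graphs asymptotically, from large constant average degree up to constant density.

\begin{theorem}\label{thm-main}
For every $p_0<1$ there is a constant $D_0$ with the following property. Assume $p=p(n)\le p_0$ and $D=n\ln\frac1{1-p}\ge D_0$. Then whp $G=G(n,p)$ satisfies both of the following.
\begin{enumerate}
\item[(1)] $G$ is indicated $k$-colourable for every $k\ge \dfrac{D}{\ln D-11\ln\ln D}$.
\item[(2)] $G$ is not indicated $k$-colourable for any $k\le \dfrac{D}{\ln D+11\ln\ln D}$.
\end{enumerate}
\end{theorem}

When $np\to\infty$, we have $D/\ln D=(1+o(1))n/\log_b(np)$. So \eqref{eq-chi} gives the following.

\begin{cor}\label{cor-two}
If $np\to\infty$ and $p$ is bounded away from $1$, then whp
\[
\chi_i(G(n,p))=(2+o(1))\,\chi(G(n,p)).
\]
\end{cor}

Thus almost all graphs satisfy Grzesik's conjecture asymptotically, and they do so with equality.

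In view of the results on the choice number and the paint number, one might expect $ch_i$ and $\chi_i$ to be close for almost all graphs. They do not even have the same order of magnitude.

\begin{theorem}\label{thm-list}
There is a constant $c>0$ such that whp $ch_i(G(n,1/2))\ge cn/\sqrt{\ln n}$.
\end{theorem}

Hence $ch_i(G)/ch(G)$ and $ch_i(G)/\chi_i(G)$ are both $\Omega(\sqrt{\ln n})$ for almost all $n$-vertex graphs. In particular, the list analogue $ch_i(G)\le C\cdot ch(G)$ of Grzesik's conjecture fails for almost all graphs, whatever the constant $C$.

Several ingredients of the proofs come from earlier work. The union bound over all partial colourings, and the analysis of a greedy rule over time intervals of geometrically changing length, are taken from \cite{BFS}. Following a family of colour classes of similar size is an idea of \cite{KS}, where the first player keeps the classes balanced through the choice of colours. Ann cannot do this. Instead, she repeatedly records a family of classes that happen to have similar sizes, and uses the previous family to colour safely the vertices that the new family serves badly (Sections \ref{sec-frames} and \ref{sec-ann}). Ben plays at random (Section \ref{sec-ben}). As in \cite{FHL}, we bound the probability of each play and combine this with a first moment estimate. We weight Ben's choices so that the relevant first moment is exactly $1$. In the list game (Section \ref{sec-list}), Ben follows a fixed colouring until it is the only way to complete the position, and then departs from it once. The use of unique colourability against Ann goes back to \cite{Grz}.

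It was asked in \cite{Grz} whether an additional colour can be harmful to Ann. By Theorem \ref{thm-main}, in a random graph this can only happen in a range of $k$ of relative width $O(\ln\ln D/\ln D)$. Our results give no upper bound on $\chi_i/\chi$ for arbitrary graphs. They also leave open whether the exact inequality $\chi_i\le2\chi$ holds for almost all graphs, and whether $ch_i(G(n,1/2))=o(n)$.

\section{Notation and some basic properties}

In Sections 2--\ref{sec-ben}, $G=G(n,p)$ is as in Theorem \ref{thm-main}, $V$ is its vertex set, and
\[
b=\frac1{1-p},\qquad \beta=\ln b,\qquad D=\beta n,\qquad \lambda=\ln D,\qquad m=\lceil 1/p\rceil .
\]
A vertex outside a fixed set $C$ has no neighbour in $C$ with probability $b^{-|C|}=e^{-\beta|C|}$. Constants in $O(\cdot)$ depend only on $p_0$. We have $p\le\beta=O(p)$, and hence $np\le D$, $m=O(n/D)$ and $\lambda=O(\ln n)$. All inequalities are claimed for sufficiently large $D_0$ and $n$. We write $N(v)$ for the set of neighbours of $v$, $e(X)$ for the number of edges inside $X$, and $x^+=\max\{x,0\}$.

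We use Chernoff's bound in the following form. If $W$ is a sum of independent random variables with values in $[0,M]$ and $0<\eta<1$, then
\begin{equation}\label{eq-chernoff}
\Pr\bigl(W\le(1-\eta)\mathbb{E}W\bigr)\le\exp\bigl(-\eta^2\,\mathbb{E}W/(2M)\bigr).
\end{equation}

The first lemma is a variant of a lemma in \cite{BFS}.

\begin{lem}\label{lem-sparse}
Whp $e(X)\le4(\lambda+p|X|)|X|$ for all $X\subseteq V$. In particular, $e(X)\le5\lambda|X|$ whenever $|X|\le4m$.
\end{lem}
\begin{proof}
Let $|X|=j\ge1$, $a=4(\lambda+pj)$ and $\rho=ejp/(2a)$. Then $\Pr(e(X)>aj)\le\rho^{aj}$, and there are at most $(en/j)^j$ choices of $X$. As $\rho\le\min\{jp,1/e\}$,
\[
\frac{en}{j}\rho^a\le\frac{en}{j}(jp)^2e^{2-4\lambda}\le\frac{j}{2n}.
\]
So the failure probability is at most $\sum_{j=1}^n(j/2n)^j\le2/n$. The second statement follows from $4mp\le8$.
\end{proof}

Ann can therefore have any small set coloured at little cost to any one vertex. A similar closure operation is used in \cite{FHL}.

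\begin{lem}\label{lem-batch}
Assume $G$ satisfies the conclusion of Lemma \ref{lem-sparse}, and $Y$ is a non-empty set of at most $2m$ uncoloured vertices. Then there is an ordered set $Y^*\supseteq Y$ of at most $4m$ uncoloured vertices such that each vertex of $Y^*$ has at most $10\lambda$ earlier neighbours in $Y^*$, and each other uncoloured vertex has at most $10\lambda$ neighbours in $Y^*$.
\end{lem}
\begin{proof}
Starting from $Y$, repeatedly add an uncoloured vertex with more than $10\lambda$ neighbours in the current set. After $|Y|$ additions we would have $2|Y|\le4m$ vertices spanning more than $10\lambda|Y|$ edges, which is impossible. So the process stops earlier, at a set $Y^*$. By Lemma \ref{lem-sparse}, $G[Y^*]$ is $10\lambda$-degenerate, and this gives the ordering.
\end{proof}

\section{Frames and their exceptional sets}\label{sec-frames}

In this section and the next, let
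\[
x_0=\lambda-11\ln\lambda,\qquad K=\lceil D/\lambda^3\rceil,\qquad \delta=\lambda^{-5},\qquad \xi=\frac1{25\lambda}.
\]

\begin{definition}
A \emph{frame} $F$ is a family of $K$ disjoint, possibly empty, subsets $C_c$ of $V$, indexed by colours, such that all the numbers $\lfloor\beta|C_c|\rfloor$ are equal to one integer $j<x_0+1$. Let $\mu_F=Ke^{-j}$ and $V_F=V-\bigcup_cC_c$. For $v\in V_F$, let $A_F(v)$ be the set of colours $c$ of the frame for which $v$ has no neighbour in $C_c$.
\end{definition}

It follows from the bound on $j$ that
\begin{equation}\label{eq-mu}
\mu_F\ge\lambda^8/e .
\end{equation}

\begin{definition}
Assume $F$ is a frame, $S\subseteq V_F$, and $\sigma$ assigns an arbitrary colour to each vertex of $S$. The pair $(S,\sigma)$ \emph{hits} a vertex $v\in V_F$ if $|A_F(v)\cap\sigma(N(v)\cap S)|\ge\xi\mu_F$. A set $B\subseteq V_F$ is an \emph{exceptional set} for $F$ if $|B|\le2\delta n$ and the following hold.
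\begin{enumerate}
\item[(F1)] $|A_F(v)|\ge\mu_F/6$ for every $v\in V_F-B$.
\item[(F2)] Every pair $(S,\sigma)$ with $0<|S|\le12\delta n$ hits fewer than $|S|/16$ vertices of $V_F-B$.
\end{enumerate}
\end{definition}

Note that the set $S$ in (F2) may contain vertices of $B$, and may be very small.

\begin{lem}\label{lem-frame}
Whp every frame has an exceptional set.
\end{lem}
\begin{proof}
We may assume that frames are indexed by $[K]$, so there are at most $(K+1)^n\le e^{\lambda n}$ of them. Consider a frame $F$ with parameter $j$, and write $\mu=\mu_F$.

Let $B'$ be the set of vertices $v\in V_F$ with $|A_F(v)|<\mu/6$. The variables $|A_F(v)|$ are independent, and each is a sum of independent indicators with total mean at least $\mu/e$. By \eqref{eq-chernoff} with $\eta=1/2$, and by \eqref{eq-mu},
\[
\Pr(|B'|>\delta n)\le2^n\exp\bigl(-\delta n\mu/(8e)\bigr)\le2^n\exp\bigl(-\lambda^3n/(8e^2)\bigr).
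\]
So whp $|B'|\le\delta n$ for all frames.

Next we construct a set $T$, starting from $T=\emptyset$. As long as $|T|\le\delta n$ and some pair $(S,\sigma)$ with $0<|S|\le12\delta n$ hits at least $|S|/16$ vertices outside $T$, add exactly $\lceil|S|/16\rceil$ of these vertices to $T$. If the process ends with $|T|\le\delta n$, then $B'\cup T$ is an exceptional set. It remains to show that whp it ends in this way for all frames.

Assume it ends with $t=|T|>\delta n$. Each addition has size at most $\delta n$, so $t\le2\delta n$. Let $P\subseteq V_F\times[K]$ consist of all $(u,\sigma(u))$ with $u\in S$ and $\sigma(u)\in[K]$, over the pairs $(S,\sigma)$ used in the process. Then $|P|\le16t\le32\delta n$. Call $(v,u,c)\in T\times P$ a \emph{witness} if $uv$ is an edge and $c\in A_F(v)$. For each $v\in T$, the pair that brought $v$ into $T$ supplies at least $\xi\mu$ witnesses $(v,u,c)$ with distinct vertices $u$ and distinct colours $c$. An edge occurs in at most two of all these witnesses, once for each of its ends. Hence there are $w=\lceil\xi\mu t/2\rceil$ witnesses with distinct edges $uv$ and distinct pairs $(v,c)$.

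Now fix $F$, $T$ and $P$, with $T$ and $P$ of the above sizes. Take $w$ elements of $T\times P$ with distinct pairs $\{u,v\}$ and distinct pairs $(v,c)$. The $2w$ events ``$uv$ is an edge'' and ``$v$ has no neighbour in $C_c$'' depend on disjoint sets of vertex pairs, because $u,v\in V_F$. So they all hold with probability at most $(pe^{-j})^w$. The probability that $w$ such witnesses exist is therefore at most
\[
\binom{t|P|}{w}(pe^{-j})^w\le\left(\frac{2e|P|p}{\xi K}\right)^w\le\left(\frac{1600e}{\lambda}\right)^w\le e^{-w}.
\]
By \eqref{eq-mu}, $w\ge\lambda^2n/(50e)$. There are at most $e^{\lambda n}\cdot2^n\cdot(eK)^n\le e^{3\lambda n}$ choices of $(F,T,P)$, and the union bound completes the proof.
\end{proof}

\begin{lem}\label{lem-empty}
Assume $G$ satisfies the conclusion of Lemma \ref{lem-sparse}. If all the sets of a frame $F$ are empty, then $\emptyset$ is an exceptional set for $F$.
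\end{lem}
\begin{proof}
Here $|A_F(v)|=\mu_F=K$, so (F1) holds. Assume $0<|S|\le12\delta n$ and $(S,\sigma)$ hits a set $T$ of $\lceil|S|/16\rceil$ vertices. Each vertex of $T$ has at least $\xi K$ neighbours in $S$, and $|S\cup T|\le2|S|$. Hence
\[
\frac{D}{800\lambda^4}|S|\le\frac{\xi K|T|}{2}\le e(S\cup T)\le8\left(\lambda+\frac{24D}{\lambda^5}\right)|S|,
\]
which is false for large $D$.
\end{proof}

\section{A winning strategy for Ann}\label{sec-ann}

This section proves Theorem \ref{thm-main}(1). Assume $G$ satisfies the conclusions of Lemmas \ref{lem-sparse} and \ref{lem-frame}, and $k\ge D/x_0$.

\begin{lem}\label{lem-exists}
In any partial colouring of $G$ with colours from $[k]$, some $K$ of the colour classes form a frame.
\end{lem}
\begin{proof}
The classes satisfy $\sum_c\beta|C_c|\le D\le kx_0$. So at least $k/(x_0+1)\ge D/\lambda^2$ of them have $\beta|C_c|<x_0+1$. On these classes $\lfloor\beta|C_c|\rfloor$ takes at most $\lambda$ values, so one value is taken at least $K$ times.
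\end{proof}

Ann plays in \emph{phases} $1,2,\ldots$ until the game ends. At the start of phase $\ell$, she chooses a frame $F_\ell$ from the current colour classes, and an exceptional set $B_\ell$ for it. The frame is a record of that moment and does not change when the classes grow. By Lemma \ref{lem-empty} she can take $B_1=\emptyset$. Put $F_0=F_1$ and $B_0=\emptyset$. The strategy will ensure that all vertices of $B_\ell$ are coloured by the end of phase $\ell$.

\begin{definition}
Assume $v$ is uncoloured at the start of phase $\ell$, and $F\in\{F_{\ell-1},F_\ell\}$. At any moment of this phase, let $z_F(v)$ be the number of colours of $A_F(v)$ that have been given to neighbours of $v$ during the phase, divided by $\mu_F$. The \emph{damage} of $v$ is $z_{F_{\ell-1}}(v)$ if $v\in B_\ell$, and is $\max\{z_{F_{\ell-1}}(v),z_{F_\ell}(v)\}$ otherwise.
\end{definition}

Each phase consists of $r=\lceil2\delta n/m\rceil$ \emph{steps}. In a step of phase $\ell$, Ann does the following.
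\begin{enumerate}
\item She \emph{selects} $m$ uncoloured vertices of greatest damage.
\item She forms a set $Y$ from the selected vertices and $m$ uncoloured vertices of $B_\ell$.
\item She presents the vertices of the set $Y^*$ of Lemma \ref{lem-batch}, in order.
\end{enumerate}
In the first two items, if there are fewer than $m$ candidates, she takes all of them. As $rm\ge|B_\ell|$, the set $B_\ell$ is indeed coloured by the end of the phase. At most $4mr\le12\delta n$ vertices are coloured in phase $\ell$, and they all lie in $V_{F_{\ell-1}}\cap V_{F_\ell}$.

\begin{lem}\label{lem-damage}
The damage of an uncoloured vertex never exceeds $2/25$.
\end{lem}
\begin{proof}
Fix a phase. By Lemma \ref{lem-batch} and \eqref{eq-mu}, as long as a vertex is uncoloured, one step increases its damage by at most $10e/\lambda^7\le\xi$. Assume $v$ is uncoloured and has damage $y$ at the start of step $\tau$. Since $2\lambda\xi=2/25$, it suffices to show that $y\le(2\lambda-1)\xi$. We may assume $\tau\ge2$.

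In each step $t<\tau$ exactly $m$ vertices were selected, since $v$ was not. Let $y_t$ be the least damage among them at the start of step $t$. Any vertex that is still uncoloured after step $t$ had damage at most $y_t$ at the start of that step. We prove by induction on $h\ge0$ that
\begin{equation}\label{eq-back}
y_t\ge y-(h+1)\xi\qquad\text{whenever }\max\{1,\tau-2^h\}\le t<\tau .
\end{equation}
For $h=0$ this holds because $v$ had damage at least $y-\xi$ at the start of step $\tau-1$.

Assume \eqref{eq-back} holds for $h$, and let $\max\{1,\tau-2^{h+1}\}\le t<\tau-2^h$. Let $S$ be the set of vertices coloured in steps $t,\ldots,\tau-1$, and let $\sigma$ be their colouring. Then $|S|\le8m2^h$ and $|S|\le12\delta n$. Apply (F2) to each of the two frames. It follows that fewer than $2|S|/16\le m2^h$ vertices gain damage $\xi$ or more during these steps. But $m2^h$ distinct vertices are selected in steps $\tau-2^h,\ldots,\tau-1$, so one of them, say $u$, gains less than $\xi$. By \eqref{eq-back}, $u$ had damage at least $y-(h+1)\xi$ when it was selected, and hence at least $y-(h+2)\xi$ at the start of step $t$. As $u$ was still uncoloured after step $t$, we get $y_t\ge y-(h+2)\xi$. This completes the induction.

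Take $h=\lceil\log_2r\rceil$ and $t=1$ in \eqref{eq-back}. Since $y_1=0$ and $r\le D$, we obtain $y\le(h+1)\xi\le(2\lambda-1)\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Assume $v$ is uncoloured at some moment of phase $\ell$, and let $F=F_{\ell-1}$. Then $v\notin B_{\ell-1}$, so $|A_F(v)|\ge\mu_F/6$. All colours of $A_F(v)$ were available at $v$ when $F$ was chosen. By Lemma \ref{lem-damage}, at most $\frac2{25}\mu_F$ of them were lost in each of the at most two phases since then. As $\frac4{25}<\frac16$, some colour is still available at $v$. So Ben never wins. Every step colours at least one vertex, so eventually all of $G$ is coloured.
\end{proof}

\section{A random strategy for Ben}\label{sec-ben}

This section proves Theorem \ref{thm-main}(2). Write $x=D/k$ and $\kappa=\ln k$, and assume $x\ge\lambda+11\ln\lambda$. Then $k\le n$ and $\kappa\le\lambda$.

\begin{definition}
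For a map $\phi:V\to[k]$, let $h(\phi)$ be the number of unordered pairs of vertices with the same colour. The \emph{weight} of $\phi$ is $k^{-n}b^{h(\phi)}$. Let $Z_k$ be the total weight of the proper $k$-colourings of $G$.
\end{definition}

A map $\phi$ is proper with probability $b^{-h(\phi)}$, so $\mathbb{E}Z_k=1$. By Markov's inequality, whp
\begin{equation}\label{eq-Z}
Z_k\le n^2\qquad\text{for all }k\le n .
\end{equation}
Since $h(\phi)\ge n^2/(2k)-n/2$, every map has weight at least $\exp(n(x/2-\kappa-\beta/2))$. If $x>3\lambda$, this exceeds $n^2$, and $G$ has no proper $k$-colouring. So from now on
\begin{equation}\label{eq-range}
\lambda+11\ln\lambda\le x\le3\lambda .
\end{equation}
Let
\[
s=\left\lfloor\frac{\kappa-9\ln\lambda}{\beta}\right\rfloor,\qquad w(i)=(s-i)^+\,b^{\,i},\qquad M=\frac{n}{\lambda^9}.
\]
As $\kappa\ge\lambda-\ln(3\lambda)$, we have $s\ge\lambda/(2\beta)\ge m$. Also $ks\le kx/\beta=n$, and hence $w(i)\le sb^s\le sk\lambda^{-9}\le M$ for all $i\ge0$.

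Ben will choose an available colour whose class has size $i$ with probability proportional to $w(i)$. The factor $b^i$ cancels the probability that the colour is available, and the factor $(s-i)^+$ steers all classes towards size $s$. We first show that the sum of these numbers over the available colours is seldom much below its mean.

\begin{definition}
Assume $\phi:V\to[k]$ is a map and $V$ is partitioned into an ordered sequence of at most $D+1$ \emph{blocks}. For $v\in V$, let $C_c(v)$ be the set of vertices of colour $c$ in the blocks before that of $v$. Let
\[
R(v)=\sum_{c\in[k]}(s-|C_c(v)|)^+,\qquad W(v)=\sum_{c:\ N(v)\cap C_c(v)=\emptyset}w(|C_c(v)|).
\]
The vertex $v$ is \emph{poor} if $R(v)\ge n/\lambda^3$ and $W(v)<(1-1/\lambda)R(v)$.
\end{definition}

\begin{lem}\label{lem-poor}
Whp, for every $k$ satisfying \eqref{eq-range}, every map $\phi$ and every partition into blocks, at most $n/\lambda^2$ vertices are poor.
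\end{lem}
\begin{proof}
Fix $k$, $\phi$ and the blocks. Each $W(v)$ is a sum of independent variables with values in $[0,M]$, and $\mathbb{E}W(v)=R(v)$. By \eqref{eq-chernoff}, $v$ is poor with probability at most $\exp(-\lambda^4/2)$. The variables $W(v)$ are independent, because $W(v)$ depends only on the edges from $v$ to earlier blocks. So the probability that more than $n/\lambda^2$ vertices are poor is at most $2^n\exp(-\lambda^2n/2)$. There are at most $nD^n(D+1)^n\le e^{3\lambda n}$ choices of $k$, $\phi$ and the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Assume $G$ satisfies \eqref{eq-Z} and the conclusions of Lemmas \ref{lem-sparse} and \ref{lem-poor}. Fix a deterministic strategy for Ann.

Suppose Ann presents $v_t$ in round $t$, and the current classes are $C_1,\ldots,C_k$. Let $R_t=\sum_c(s-|C_c|)^+$, and let $W_t$ be the sum of $w(|C_c|)$ over the colours $c$ available at $v_t$. If $W_t>0$, Ben chooses each available colour $c$ with probability $w(|C_c|)/W_t$, and we call the round \emph{regular}. Otherwise he takes the least available colour, and we call it an \emph{overflow} round. Let $i_t$ be the size of the chosen class before the round. So round $t$ is regular if and only if $i_t<s$. The number $R_t$ starts at $ks$, drops by $1$ in each regular round, and is unchanged in an overflow round.

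Consider a play that ends with a proper colouring $\phi$ of $G$. Let $\pi_t$ be the conditional probability of Ben's move in round $t$, and let $\rho_t=\pi_tkb^{-i_t}$. Since $\sum_ti_t=h(\phi)$, the probability of the play is
\begin{equation}\label{eq-play}
\prod_t\pi_t=k^{-n}b^{h(\phi)}\prod_t\rho_t .
\end{equation}

\begin{clm}\label{clm-most}
In all but at most $2n/\lambda^2$ regular rounds, $W_t\ge(1-2/\lambda)R_t$.
\end{clm}
\begin{proof}
Cut the sequence $v_1,\ldots,v_n$ into blocks of $m$ consecutive vertices, the last one possibly shorter. There are at most $D+1$ blocks. Let $d_t$ be the number of neighbours of $v_t$ in its own block. We compare $W_t$ with $W(v_t)$. The earlier vertices of this block make at most $d_t$ further colours unavailable at $v_t$. They also increase the class sizes by at most $m$ in total. Since $w(i+u)\ge w(i)-ub^s$ for $u\ge0$, and $mb^s\le sb^s\le M$, we have
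\[
W_t\ge W(v_t)-(d_t+1)M .
\]
Also $R(v_t)\ge R_t$. So the required inequality holds if $R_t\ge n/\lambda^3$, $v_t$ is not poor and $d_t\le\lambda^4$. The first condition fails in at most $n/\lambda^3$ regular rounds, and the second in at most $n/\lambda^2$. By Lemma \ref{lem-sparse}, $\sum_td_t\le10\lambda n$, so the third fails in at most $10n/\lambda^3$ rounds.
\end{proof}

\begin{clm}\label{clm-regular}
The sum of $\ln\rho_t$ over the regular rounds is at most $O(n\ln\lambda/\lambda)$.
\end{clm}
\begin{proof}
In a regular round,
\[
\rho_t=\frac{k(s-i_t)}{R_t}\cdot\frac{R_t}{W_t}.
\]
Let $c_1,\ldots,c_f$ be the colours chosen in the regular rounds. Call a word in $[k]^{ks}$ balanced if each letter occurs $s$ times. The product of $(s-i_t)/R_t$ over the regular rounds is the probability that a uniformly random balanced word begins with $c_1\cdots c_f$. The proportion of words that are balanced is
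\[
\frac{(ks)!}{(s!)^kk^{ks}}\ge(e\sqrt s)^{-k},
\]
so this probability is at most $k^{-f}(e\sqrt s)^k$. Hence the first factors contribute at most $k\ln(e\sqrt s)\le k\ln(en/k)$ to the sum. This is $O(n\ln\lambda/\lambda)$, because $k=O(n/\lambda)$.

The second factors of the rounds with $W_t\ge(1-2/\lambda)R_t$ contribute at most $3n/\lambda$. In the other regular rounds we use $W_t\ge w(i_t)\ge s-i_t$ and $R_t\le ks$, which give
\[
\ln\frac{R_t}{W_t}\le2\lambda+\left(\ln\frac{s}{D(s-i_t)}\right)^+ .
\]
Each value of $s-i_t\in[s]$ occurs at most $k$ times, and
\[
\sum_{j\ge1}\left(\ln\frac{s}{Dj}\right)^+\le\int_0^{s/D}\ln\frac{s}{Dz}\,dz=\frac sD .
\]
By Claim \ref{clm-most}, the second factors of these rounds contribute at most $4n/\lambda+ks/D\le5n/\lambda$.
\end{proof}

\begin{clm}\label{clm-overflow}
The sum of $\ln\rho_t$ over the overflow rounds is at most $-3n(\ln\lambda)^2/\lambda$.
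\end{clm}
\begin{proof}
Let $a_c$ be the number of overflow rounds in which colour $c$ is used, and let $a=\sum_ca_c$. There are at most $ks$ regular rounds, so
\begin{equation}\label{eq-excess}
\beta a\ge\beta n-\beta ks\ge k(x-\kappa+9\ln\lambda)\ge20k\ln\lambda .
\end{equation}
In the overflow rounds with colour $c$, the values of $i_t$ are $s,s+1,\ldots,s+a_c-1$. Moreover, $\ln\rho_t=\kappa-\beta i_t$ and $\kappa-\beta s\le9\ln\lambda+\beta$. By convexity and \eqref{eq-excess}, the sum is at most
\[
a(9\ln\lambda+\beta)-\beta\sum_c\binom{a_c}{2}\le a\left(9\ln\lambda+\frac{3\beta}2-\frac{\beta a}{2k}\right)\le-\frac{a\ln\lambda}{2}.
\]
Finally, $k/\beta=n/x\ge n/(3\lambda)$, so \eqref{eq-excess} gives $a\ge6n\ln\lambda/\lambda$.
\end{proof}

By Claims \ref{clm-regular} and \ref{clm-overflow}, $\prod_t\rho_t\le e^{-n/\lambda}$. As Ann's strategy is deterministic, each proper colouring is the outcome of at most one play. So by \eqref{eq-play} and \eqref{eq-Z}, she wins with probability at most $e^{-n/\lambda}Z_k\le n^2e^{-n/\lambda}<1$. Hence she has no winning strategy. This completes the proof of Theorem \ref{thm-main}.
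\end{proof}

\section{The indicated choice number of almost all graphs}\label{sec-list}

This section proves Theorem \ref{thm-list}. Its notation is independent of the previous sections. Let $G=G(n,1/2)$ and $\eps=1/40$, and let $s$ be the least multiple of $40$ with $s\ge6\sqrt{\log_2n}$. Fix $\lfloor n/g\rfloor$ disjoint sets of $g=2^{(1/2+\eps)s}$ vertices each, called \emph{groups}. For each ordered pair $(A,A')$ of disjoint $s$-sets of vertices, choose a uniformly random subset $R(A,A')$ of $A$ of size $\eps s$. These choices are independent of each other and of $G$. Probabilities below refer to $G$ and these choices together.

\begin{definition}
Assume $A$ and $A'$ are disjoint $s$-sets. A vertex $v$ of $A$ is \emph{linked} to $A'$ if $v\in R(A,A')$ and $v$ has at least $s/2$ neighbours in $A'$.
\end{definition}

\begin{lem}\label{lem-plan}
Whp there are $N\ge n/(60s)$ disjoint independent $s$-sets $C_1,\ldots,C_N$, each contained in a group, such that every vertex of every $C_j$ is linked to at least $N/200$ of the other sets.
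\end{lem}
\begin{proof}
We have $2\log_2g=21s/20$. By \eqref{eq-chi}, with probability $1-o(1)$ a given group induces a graph of chromatic number at most $0.96g/s$. Cutting its colour classes into $s$-sets then gives at least $0.04g/s$ disjoint independent $s$-sets. By Markov's inequality, whp this succeeds in at least half of the groups. So we obtain $N\ge n/(60s)$ sets by looking only at edges inside groups.

Condition on these edges, and let $v\in C_j$. At least $N/2$ of the sets lie outside the group of $v$. The vertex $v$ is linked to each of them independently, with probability at least $\eps/2=1/80$. Now apply \eqref{eq-chernoff} and a union bound over $v$.
\end{proof}

Let $H=G[C_1\cup\cdots\cup C_N]$, and let $\phi$ be the proper colouring of $H$ with classes $C_1,\ldots,C_N$. For $v\in V(H)$, let
\[
L(v)=\{\phi(v)\}\cup\{j: v\text{ is linked to }C_j\}.
\]

\begin{definition}
For $0\le i\le s$, let $q(i)$ be the proportion of subsets of an $s$-set that have size at least $s/2$ and avoid $i$ prescribed elements. For $Z\subseteq V(H)$, let $Q(Z)=\sum_{j=1}^Nq(|Z\cap C_j|)$.
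\end{definition}

The function $q$ is non-increasing, $q(0)\ge1/2$, and $q(i)=0$ for $i>s/2$. Thus $Q(Z)$ measures how many colours are available at a typical vertex once $Z$ has been coloured according to $\phi$. The next two lemmas show that the completion becomes unique while Ben still has a choice of colour.

\begin{lem}\label{lem-unique}
Whp the following holds. If $Z\subseteq V(H)$ and $Q(Z)\le2^{\eps s}$, then $\phi$ is the only $L$-colouring of $H$ that agrees with $\phi$ on $Z$.
\end{lem}
\begin{proof}
Assume $\psi\ne\phi$ is another such colouring. Let $J\ne\emptyset$ be the set of colours $j$ that $\psi$ uses outside $C_j$. For $j\in J$, let $M_j=\{v\in C_j:\psi(v)\ne j\}$, and let $M=\bigcup_{j\in J}M_j$. A vertex outside $C_j$ that receives colour $j$ is linked to $C_j$, and all its neighbours in $C_j$ lie in $M_j$. Also $M_j\cap Z=\emptyset$. Hence the following hold.
\begin{enumerate}
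\item[(a)] The sets $C_j$ ($j\in J$) are disjoint independent $s$-sets, each contained in a group.
\item[(b)] $M_j\subseteq C_j$ and $|M_j|\ge s/2$ for $j\in J$, and the numbers $q_j=q(s-|M_j|)$ satisfy $\sum_{j\in J}q_j\le2^{\eps s}$.
\item[(c)] $\psi$ maps $M_j$ into $J-\{j\}$, and takes each value at most $\eps s$ times on $M_j$.
\item[(d)] For $v\in M$, the set $N(v)\cap C_{\psi(v)}$ has size at least $s/2$ and is contained in $M_{\psi(v)}$.
\item[(e)] If $u,v\in M$ lie in different sets $C_j$ and $\psi(u)=\psi(v)$, then $uv$ is not an edge.
\end{enumerate}
We show that whp $G$ contains no system of sets $C_j,M_j$ and a map $\psi$ on $M$ satisfying (a)--(e). In this count the $C_j$ range over all $s$-sets, so no conditioning on Lemma \ref{lem-plan} is involved. Let $a=|J|$, and identify $J$ with $[a]$.

The expected number of independent $s$-sets inside groups is at most $ng^{s-1}2^{-s(s-1)/2}\le n2^{\eps s^2}$. So the expected number of choices of the sets $C_j$ satisfying (a), together with subsets $M_j$, is at most $(n2^{\eps s^2+s})^a$. Fix such sets satisfying (b), and a map $\psi$ satisfying (c). Let $t=|M|\ge as/2$.

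For a vertex $v\in M$, condition (d) concerns the $s$ pairs between $v$ and $C_{\psi(v)}$, and allows $q_{\psi(v)}2^s$ adjacency patterns on them. One of these pairs $uv$ is also involved in the condition for $u$ only if $u\in M_{\psi(v)}$ and $v\in C_{\psi(u)}$. By (c), this happens for at most $\eps s$ vertices $u$. So (d) concerns at least $t(s-\eps s)$ distinct pairs, and it holds with probability at most $2^{\eps st}\prod_{v\in M}q_{\psi(v)}$.

Let $t_j=|\psi^{-1}(j)\cap M|$. By (c) and convexity, the number of pairs in (e) is at least
\[
\frac12\sum_{j\in J}t_j(t_j-\eps s)\ge\frac t2\left(\frac ta-\eps s\right)\ge\left(\frac14-\frac\eps2\right)st .
\]
If $uv$ is a pair in (e) with $\psi(u)=\psi(v)=j$, then neither $u$ nor $v$ lies in $C_j$. Hence (a), (d) and (e) concern disjoint sets of pairs, and are independent. Summing over $\psi$, the probability that (d) and (e) hold for some $\psi$ is at most
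\[
\Bigl(\sum_{j\in J}q_j\Bigr)^t\,2^{\eps st}\,2^{-(1/4-\eps/2)st}\le2^{-3st/16}\le2^{-3as^2/32}.
\]
So the probability that a system exists is at most
\[
\sum_{a\ge1}\bigl(n2^{\eps s^2+s-3s^2/32}\bigr)^a\le\sum_{a\ge1}\bigl(n2^{-s^2/16}\bigr)^a\le\sum_{a\ge1}n^{-a}=o(1).\qedhere
\]
\end{proof}

\begin{lem}\label{lem-choice}
Whp the following holds. Suppose the vertices of $H$ are coloured according to $\phi$, one at a time, in any order. Then at some moment the coloured set $Z$ satisfies $Q(Z)\le2^{\eps s}$, and the next vertex $v$ has an available colour other than $\phi(v)$.
\end{lem}
\begin{proof}
We first show that whp the following statement is true for all $h$ and $i$ with $hq(i)\ge2^{\eps s/2}$.
\begin{enumerate}
\item[$(*)$] For any disjoint $s$-sets $A_1,\ldots,A_h,A'_1,\ldots,A'_h$, vertices $v_x\in A_x$ and $i$-subsets $Z_y\subseteq A'_y$, there are $x,y\in[h]$ such that $v_x$ is linked to $A'_y$ and has no neighbour in $Z_y$.
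\end{enumerate}
There are at most $n^{3sh}$ choices of the sets and vertices. For each choice, the $h^2$ pairs $(x,y)$ succeed independently, each with probability $\eps q(i)$. So $(*)$ fails with probability at most $\exp(h(3s\ln n-\eps2^{\eps s/2}))$. Since $\ln n\le s^2$, the sum of these bounds over $h\ge1$ and $0\le i\le s$ is $o(1)$.

Now colour $H$ in any order. The quantity $Q$ starts at $Nq(0)>2^{\eps s}$, ends at $0$, and drops by at most $1$ for each vertex. At the first moment with $Q\le2^{\eps s}$, we therefore have $Q\ge2^{\eps s}-1$. So for some $i$, the number $a$ of classes with exactly $i$ coloured vertices at this moment satisfies $aq(i)\ge(2^{\eps s}-1)/(s+1)$. Then $h=\lfloor a/2\rfloor$ satisfies $hq(i)\ge2^{\eps s/2}$.

Continue until exactly $h$ of these $a$ classes have had a further vertex coloured. Call them $A_1,\ldots,A_h$, and let $v_x$ be the first such vertex of $A_x$. Let $A'_1,\ldots,A'_h$ be $h$ of the remaining $a-h$ classes, and let $Z_y$ be the coloured part of $A'_y$, which has not changed. Take $x$ and $y$ from $(*)$. The colour of $A'_y$ belongs to $L(v_x)$, and when $v_x$ came next it occurred only on $Z_y$. So it was available at $v_x$. As $Q$ never increases, we had $Q\le2^{\eps s}$ at that moment.
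\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-list}]
Whp $G$ admits a choice of the sets $R(A,A')$ for which the conclusions of Lemmas \ref{lem-plan}, \ref{lem-unique} and \ref{lem-choice} hold. Extend $L$ to $G$ by giving each vertex outside $H$ a list of $N$ colours that occur in no other list. These vertices have no effect on the game.

On $H$, Ben answers according to $\phi$ until the moment described in Lemma \ref{lem-choice}. He then gives the presented vertex $v$ an available colour other than $\phi(v)$. By Lemma \ref{lem-unique}, the resulting partial colouring does not extend to an $L$-colouring of $H$, so Ben wins however the game continues. All lists have size at least $N/200$. Therefore
\[
ch_i(G)\ge\frac{N}{200}\ge\frac{n}{12000\,s}=\Omega\left(\frac{n}{\sqrt{\ln n}}\right).\qedhere
\]
\end{proof}

\end{document}
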